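\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\makeop}{\mathtt{make\_string}}
\newcommand{\concop}{\mathtt{concat}}
\newcommand{\splitop}{\mathtt{split}}
\newcommand{\compop}{\mathtt{compare}}
\newcommand{\lcpop}{\mathtt{LCP}}
\newcommand{\eqop}{\mathtt{equal}}
\newcommand{\coll}{\mathcal{W}}
\newcommand{\NF}{\mathrm{NF}}
\newcommand{\body}{\mathrm{body}}
\newcommand{\lcp}{\mathrm{lcp}}
\newcommand{\wid}{\mathrm{width}}
\newcommand{\cost}{\mathrm{cost}}

\title{Optimal Dynamic Strings from Prefix Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

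\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the dynamic strings theorem of Gawrychowski, Karczmarz, Kociumaka, Łącki and Sankowski. It states that a collection of persistent strings can be maintained, without ever giving a wrong answer, so that
\begin{itemize}
\item $\concop$ and $\splitop$ take logarithmic worst-case time with high probability,
\item $\compop$ and $\lcpop$ take constant worst-case time.
\end{itemize}
We parse strings with a tower of random prefix codes. All updates then reduce to one stack procedure, and a van Emde Boas recursion locates a new string among the old ones. A single tail estimate bounds the time of both. We also give a self-contained proof of the matching lower bound.
\end{abstract}

\section{Introduction}

An editor that cuts and pastes text assembles each version from a few long pieces of earlier versions. One would like to compare two versions, or find their first difference, without reading either. The \emph{dynamic strings} problem models this task. We maintain an initially empty set $\coll$ of non-empty strings under three updates, none of which destroys its arguments:
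\begin{itemize}
\item $\makeop(w)$ adds an explicitly given string $w$,
\item $\concop(x,y)$ adds $xy$, for $x,y\in\coll$,
\item $\splitop(w,p)$ adds $w[..p]$ and $w[p+1..]$, for $w\in\coll$ and $1\le p<|w|$.
\end{itemize}
Strings are referred to by \emph{handles}, which are consecutive integers. A string that is produced again gets its old handle, so testing equality is trivial. The query $\compop(x,y)$ asks for the lexicographic order of $x,y\in\coll$, and $\lcpop(x,y)$ asks for the length of their longest common prefix.

\subsection{Our Results}

\paragraph{Updates and Comparisons}
Let $n$ be the total length of the strings involved in an update. Let $t$ be the total input size of the updates up to and including this one, where $\makeop(w)$ counts $|w|$ and the others count $1$. Improving on Mehlhorn et al.~\cite{MSU} and Alstrup et al.~\cite{ABR}, Gawrychowski et al.~\cite{GKKLS} achieved time $O(\log n+\log t)$ for $\concop$ and $\splitop$, $O(n+\log t)$ for $\makeop$, and $O(1)$ for both queries. These are worst-case bounds. Answers are always correct, but an update may report failure with probability $O(t^{-c})$, for any chosen constant $c$.

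The proof in~\cite{GKKLS} is long, and simpler structures have since been proposed at the price of weaker guarantees. That of Cardinal and Iacono~\cite{CI} has expected amortized update bounds and needs logarithmic time for $\lcpop$. Those of Lipták et al.~\cite{LMN} and Kaneda et al.~\cite{KAI} use fingerprints, so they may err, and they spend $O(\log n+\log^2\ell)$ time to find a common prefix of length $\ell$.

We reprove the result of~\cite{GKKLS} with all the guarantees listed above (Theorem~\ref{thm:main}). We take three general-purpose tools from the literature: a hash table, and lowest common ancestors and level ancestors in a growing tree. The original proof uses all three as well. We do not treat the pattern matching applications of~\cite{GKKLS}.

\paragraph{Optimality}
Gawrychowski et al.\ also showed that some operation needs $\Omega(\log n)$ amortized time, by adapting the dynamic connectivity bound of Pătraşcu and Demaine~\cite{PD}. We reprove this as Theorem~\ref{thm:lb}. The counting argument is the one from~\cite{PD}. Only the hard instance differs: it is a single periodic string.

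\subsection{Related Techniques}

As in~\cite{MSU,ABR,GKKLS,CI}, we cut a string into blocks, name the blocks, and repeat on the sequence of names. Cutting according to random priorities goes back to~\cite{MSU}, and~\cite{CI} uses monotone blocks. Our blocks are \emph{dips}, that is, non-increasing sequences followed by one ascent. Dips come from Eastman's construction of comma-free codes~\cite{Eastman}. Perrin and Reutenauer~\cite{PR} relate that construction to Hall sets, and our normal form is an analogue of the monotone factorization into Hall words. Our contribution is to notice that two properties of dips remove the two main difficulties of~\cite{GKKLS}.

First, \emph{every dip has at least two symbols}. In~\cite{GKKLS} a symbol can survive many levels unchanged, so the updates must avoid working level by level. This is arranged with constant-time iterators over implicit parse trees and with context-insensitive decompositions. With dips, the part of the parse disturbed by an update is halved at each level, and we can afford to reparse it.

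Second, \emph{dips form a prefix code}, so the end of a block never depends on the text after it. In~\cite{GKKLS} it does, and strings are ordered using linked tries on all levels, finger search trees, a potential argument and an order-maintenance structure. With a prefix code we can use the recursion of van Emde Boas~\cite{vEB} directly. Z-fast tries~\cite{BBV} also search for a prefix by hashing, but they work with fingerprints. The idea of answering $\lcpop$ by a dynamic lowest common ancestor query is taken from~\cite{GKKLS}.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes the notation and states the cited tools. Section~\ref{sec:repr} defines the parse and proves the tail estimate. Section~\ref{sec:build} implements the updates. Section~\ref{sec:order} adds the queries and completes the main theorem. The lower bound, which is independent of the rest, is in Section~\ref{sec:lb}.

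\section{Preliminaries}\label{sec:prelim}

Strings are over an integer alphabet $\Sigma$ and are indexed from $1$. A \emph{prefix code} is a set of non-empty strings none of which is a prefix of another. We call its elements \emph{symbols}. A sequence $V$ of symbols \emph{spells} their concatenation. A \emph{run} of $V$ is a maximal block $a^j$ of equal symbols, and $\|V\|$ is the number of runs. The length $|V|$ and the common prefix length $\lcp(U,V)$ always count letters. For a set $X$ we put $\lcp(U,X)=\max_{V\in X}\lcp(U,V)$.

We often use the following property of sequences $U,V$ over one prefix code. If they begin with $Pa$ and $Pb$ for symbols $a\ne b$, then
\begin{equation}\label{eq:code}
\lcp(U,V)=|P|+\lcp(a,b)<|P|+\min(|a|,|b|).
\end{equation}
Hence $U$ spells a prefix of what $V$ spells only if $U$ is a prefix of $V$. In particular, a string is spelled by at most one sequence over the code.

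We work on a randomized word RAM with $B$-bit words. As in~\cite{GKKLS}, each letter, the number $t$, and the total length of $\coll$ fit in a word, and an instance that has reported failure is not used again. All other outputs are determined by the operations alone, so the analysis may fix the operations in advance.

\begin{theorem}[\cite{DM}]\label{thm:dict}
For every constant $c$, a dictionary for up to $m$ keys and values of $O(1)$ words can be set up in $O(m)$ time so that each insertion or lookup takes $O(1)$ worst-case time and reports failure with probability $O(m^{-c})$.
\end{theorem}

We use one dictionary for everything and keep $m\ge t$. It is enlarged by the usual background copying, or at once by a $\makeop$ that is long enough to pay for this.

\begin{theorem}[\cite{CH,AH}]\label{thm:tree}
A rooted tree can be maintained so that adding a leaf, finding the lowest common ancestor of two nodes, and finding the ancestor of a node at a given depth each take $O(1)$ worst-case time.
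\end{theorem}

Logarithms are binary. In Sections~\ref{sec:repr}--\ref{sec:order}, $n\ge2$ bounds the lengths of the strings involved in the current update. A random variable $Z$ is \emph{small} if
\[
\Pr[Z>\alpha(\log n+r)]\le\alpha 2^{-r}\qquad\text{for all } r\ge0,
\]
where $\alpha$ is an absolute constant. A sum of $O(1)$ small variables is small.

\section{Representing Strings}\label{sec:repr}

\subsection{A Tower of Prefix Codes}

For each $k\ge0$ and $v\in\Sigma^+$, draw an independent uniform \emph{priority} $\rho_k(v)\in[0,1]$. Almost surely there are no ties. We pass to finite precision in Section~\ref{sec:concl}.

\begin{definition}
Let $C_0=\Sigma$. Given $C_k$, write $a\prec b$ for $a,b\in C_k$ if $\rho_k(a)<\rho_k(b)$. A \emph{dip} is a sequence $a_1\cdots a_m$ over $C_k$ with $m\ge2$ and
\[
a_1\succeq\dots\succeq a_{m-1}\prec a_m .
\]
Let $C_{k+1}$ be the set of strings spelled by dips over $C_k$.
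\end{definition}

No dip is a prefix of another, so by induction every $C_k$ is a prefix code. It depends only on $\rho_0,\dots,\rho_{k-1}$, and its symbols have at least $2^k$ letters. Each $a\in C_{k+1}$ is spelled by a unique dip, denoted $\body(a)$. The codes are disjoint, since a symbol of $C_j$ has a proper prefix in $C_k$ for every $k<j$. We say that the symbols of $C_k$ have \emph{level} $k$. We extend $\prec$ to all symbols by making lower levels smaller.

To parse a string $w$, let $w_0=w$. Cut $w_k$ greedily from the left into dips, until a non-increasing, possibly empty, remainder $z_k$ is left. The dips, read as symbols of $C_{k+1}$, form $w_{k+1}$. For $h=\lfloor\log|w|\rfloor$ the sequence $w_{h+1}$ is empty, so $w$ is spelled by its \emph{normal form}
\[
\NF(w)=z_hz_{h-1}\cdots z_0 .
\]
The empty string has the empty normal form. The entries of $w_0,w_1,\dots$ are the \emph{nodes} of $w$. They form a forest in which the children of a node are the entries of its dip and the roots are the entries of $\NF(w)$.

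\begin{lemma}\label{lem:nf}
(a) The sequence $w_k$ spells the longest prefix of $w$ that belongs to $C_k^*$.\\
(b) $\NF(w)$ is the only non-increasing sequence of symbols that spells $w$.
\end{lemma}
\begin{proof}
(a) This is clear for $k=0$. By induction, the prefixes of $w$ in $C_{k+1}^*$ are spelled by those prefixes of $w_k$ that are products of dips. The greedy cutting finds the longest one.

(b) Let $y_h\cdots y_0$ be such a sequence, where $y_k$ holds its symbols of level $k$. Expanding all symbols into letters writes $w_0$ as a product of dips followed by the non-increasing sequence $y_0$. This must be the greedy cutting. Thus $y_0=z_0$, and $w_1$ is the expansion of $y_h\cdots y_1$ into symbols of level $1$. Repeat the argument on the higher levels.
\end{proof}

\subsection{Forced Cuts}

A sequence $V$ over $C_k$ has a \emph{forced cut} after its $i$-th entry if $V[i-2]\succeq V[i-1]\prec V[i]$.

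\begin{lemma}\label{lem:forced}
If $V$ is a contiguous part of $U$, then the greedy cutting of $U$ ends a dip at every forced cut of $V$.
\end{lemma}
\begin{proof}
A dip ends with an ascent, so none ends at $V[i-1]$. Hence $V[i]$ joins the block of $V[i-1]$ and is the first ascent in that block.
\end{proof}

The forced cuts divide $V$ into \emph{segments}. Let $\wid(V,i)$ be the number of runs in the segment containing the $i$-th entry, or $0$ if there is no such entry.

\begin{lemma}\label{lem:tail}
For $0\le k\le\log n$, let $V_k$ be a sequence over $C_k$ and $i_k$ an index, both determined by $\rho_0,\dots,\rho_{k-1}$. Then $\sum_k\wid(V_k,i_k)$ is small.
\end{lemma}
\begin{proof}
Put $\omega_k=\wid(V_k,i_k)$ and condition on $\rho_0,\dots,\rho_{k-1}$. Let $a_1,a_2,\dots$ be the symbols of the successive runs of $V_k$, and let run $s$ contain entry $i_k$. If $a_{e-1}\succ a_e\prec a_{e+1}$, there is a forced cut after the first entry of run $e+1$. So the symbols of the runs that meet our segment, with the last one omitted, first increase and then decrease.

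If $\omega_k\ge4m+2$, these symbols include one of the windows $a_{s-2m},\dots,a_{s-1}$ and $a_{s+1},\dots,a_{s+2m}$. In that window the first $m$ symbols strictly increase or the last $m$ strictly decrease. Each of these four events prescribes a strict order on $m$ fixed symbols. It has probability $1/m!$ if they are distinct, and $0$ otherwise. Therefore
\[
\mathbb{E}\,[2^{\omega_k}\mid\rho_0,\dots,\rho_{k-1}]\le 2+\sum_{m\ge0}2^{4m+5}\cdot\frac4{m!}=:2^\gamma<\infty .
\]
Since $\omega_k$ is determined by $\rho_0,\dots,\rho_k$, we get $\mathbb{E}\,2^{\sum_k\omega_k}\le2^{\gamma(1+\log n)}$. By Markov's inequality, the sum exceeds $\gamma(1+\log n)+r$ with probability at most $2^{-r}$.
\end{proof}

Let $\cost(w,p)$ be $\|\NF(w)\|$ plus the total number of runs in the bodies of the non-leaf nodes of $w$ that cover position $p$. For $p>|w|$ there are no such nodes.

\begin{corollary}\label{cor:cost}
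For fixed $w$ and $p$, the variable $\cost(w,p)$ is small.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:forced}, each dip of $w_k$ lies within one segment, and so does $z_k$. Apply Lemma~\ref{lem:tail} to $V_k=w_k$ twice: with the last entry, and with the entry covering $p$.
\end{proof}

\subsection{Names}

We store a sequence as an immutable linked list of its runs. Cells (symbol, exponent, next cell) are created through the dictionary, so equal triples give the same cell. The first cell is then a \emph{name} that identifies the sequence, and naming $V$ takes $O(\|V\|)$ time. Each symbol has one record, filed under its letter or under the name of its body. The record holds the level, the length, the body, and the priority, which is revealed when the record is created.

A string $w\in\coll$ is stored as $\NF(w)$. The dictionary maps the name of $\NF(w)$ to the handle of $w$, so we recognize a string that is produced again.

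\section{Building New Strings}\label{sec:build}

\subsection{Appending to a Normal Form}

Algorithm~\ref{alg:append} appends $a^j$ to a non-increasing sequence $T$. The sequence is kept as a stack of runs, and its last symbol is $\mathrm{top}(T)$.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\Procedure{Append}{$a,j$}
\While{$j>0$ \textbf{and} $T$ is not empty \textbf{and} $\mathrm{top}(T)\prec a$}
  \State $j:=j-1$
  \If{$\mathrm{top}(T)$ has a lower level than $a$} \Comment{\emph{open} one copy of $a$}
    \State \textbf{for} each run $b^i$ of $\body(a)$, in order, \textbf{do} \Call{Append}{$b,i$}
  \Else \Comment{\emph{close} a dip}
    \State pop the longest suffix $z$ of $T$ whose symbols have the level of $a$
    \State \Call{Append}{$a',1$}, where $a'$ is the symbol with body $za$\label{ln:close}
  \EndIf
\EndWhile
\State \textbf{if} $j>0$ \textbf{then} push $a^j$, merging it with the top run if $\mathrm{top}(T)=a$
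\EndProcedure
\end{algorithmic}
\caption{Append $a^j$ to the stack $T$.}\label{alg:append}
\end{algorithm}

In line~\ref{ln:close}, the sequence $z$ is non-increasing and ends with a symbol smaller than $a$, so $za$ is indeed a dip. A call extends the string spelled by $T$ by $a^j$, and every push keeps $T$ non-increasing. By Lemma~\ref{lem:nf}(b), $T$ is always the normal form of the string it spells. Only the running time needs an argument.

\begin{lemma}\label{lem:count}
Starting from $T=\NF(x)$, appending $q$ runs takes $O(\|\NF(x)\|+q+D)$ time, where $D$ is the total number of runs in the bodies of the opened copies.
\end{lemma}
\begin{proof}
Say that a call is \emph{secondary} if it is made in line~\ref{ln:close}, and \emph{primary} otherwise. There are $q+D$ primary calls. When a secondary call starts, no symbol in $T$ has a lower level than its argument. So it never opens: it either pushes once or makes one further secondary call. A primary call closes at most once, because afterwards $\mathrm{top}(T)$ has a higher level than $a$. Hence there are at most two pushes per primary call. Each closing pops at least one run and takes time proportional to the number of runs popped. In total at most $\|\NF(x)\|+2(q+D)$ runs are popped.
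\end{proof}

\begin{lemma}\label{lem:open}
Fix strings $x$ and $s$ and a fragment $y$ of $s$. Start from $T=\NF(x)$ and append, from left to right, any nodes of $s$ that tile $y$. Then $D$ is small.
\end{lemma}
\begin{proof}
Consider only the nodes of $s$ that lie inside $y$. Call such a node of level $k$ \emph{aligned} if $xy'\in C_k^*$, where $y'$ is the part of $y$ before the node. Every opened copy is a node inside $y$, and $T=\NF(xy')$ when it is opened. If $xy'\in C_k^*$, then by Lemma~\ref{lem:nf}(a) this normal form has no symbol of level below $k$. So only unaligned nodes are opened, each at most once.

Let $D_k$ be the total number of runs in the bodies of the unaligned nodes of level $k$. All leaves are aligned, so $D_0=0$. A dip has at least two runs, so level $k$ has at most $D_k/2$ unaligned nodes.

On each level, every node after an aligned node is aligned. The aligned nodes of level $k$ thus form a sequence $G_k$ that is a contiguous part of both $s_k$ and $(xy)_k$. It is determined by $\rho_0,\dots,\rho_{k-1}$. If $G_k$ has a forced cut, then both $s_k$ and $(xy)_k$ end a dip there, by Lemma~\ref{lem:forced}. No node of level $k+1$ straddles this cut, and all those after it are aligned. In any case, then, each child of an unaligned node of level $k+1$ is unaligned or lies in the first segment of $G_k$.

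Dips end only at ascents, so a run of $G_k$ meets at most two dips. Hence
\[
D_{k+1}\le D_k/2+2\,\wid(G_k,1).
\]
Summing over $k$ gives $D\le\sum_kD_k\le4\sum_k\wid(G_k,1)$, which is small by Lemma~\ref{lem:tail}.
\end{proof}

\subsection{The Three Updates}

\begin{lemma}\label{lem:updates}
The normal forms and handles of the strings produced by an update can be computed in $O(n)$ time for $\makeop$, and in small time for $\concop$ and $\splitop$.
\end{lemma}
\begin{proof}
For $\makeop(w)$, append the letters of $w$ to an empty stack. Letters are never opened. For $\concop(x,y)$, copy $\NF(x)$ to the stack and append the runs of $\NF(y)$.

For $\splitop(w,p)$, start with a copy of the list $\NF(w)$. Separate the node covering position $p$ from the rest of its run. Unless it is a leaf, replace it by its body and repeat within that body. In $O(\cost(w,p))$ time this gives $O(\cost(w,p))$ runs of nodes that tile $w$ and have a boundary after position $p$. Append the runs on each side of the boundary to a separate empty stack.

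The time bounds follow from Corollary~\ref{cor:cost} and Lemmas~\ref{lem:count} and~\ref{lem:open}. Naming a final stack takes time linear in its number of runs, which is within the same bounds.
\end{proof}

\section{Ordering the Collection}\label{sec:order}

In this section we add the empty string to $\coll$ as a dummy first element, and we end every string with a new letter $\$$ that is lexicographically smallest. When a new string $w$ arrives, we first find the longest prefix that it shares with an old string. We then record this in a tree that answers the queries.

To accommodate the end marker, extend $C_k$ to
\[
E_k=C_k\cup\{v\$ : v\in\Sigma^*\text{ has no prefix in }C_k\}.
\]
This is again a prefix code, and $E_0=\Sigma\cup\{\$\}$. Every symbol of $E_{k+1}$ is spelled by a unique sequence over $E_k$, which we again call its body: for $v\$$, split off the longest prefix of $v$ in $C_k^*$. A string $v\$$ counts as a separate symbol on each level where it occurs, and it is named through its body as before. Given $\NF(w)=z_h\cdots z_0$, put
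\[
e_0=\$,\qquad \body(e_{k+1})=z_ke_k\quad(0\le k\le h).
\]
Then $e_k\in E_k$ by Lemma~\ref{lem:nf}(a), and $e_{h+1}=w\$$.

\subsection{Derived Sets}

Let $X$ be a prefix-free set of non-empty sequences over $E_k$. Their first symbols are the \emph{heads} of $X$. If a sequence $R$ has first run $a^i$ and $1\le m\le i$, define
\[
R/m=\begin{cases}\text{$R$ without its first run}&\text{if }m=i,\\ \text{the one-symbol sequence $a$}&\text{if }m<i.\end{cases}
\]
In both cases $a^m(R/m)$ is a prefix of $R$. The \emph{derived sets} of $X$ are
\[
X_{a,m}=\{R/m: R\in X\text{ begins with }a^m\}
\quad\text{and, if $k\ge1$,}\quad
X_\bot=\{\body(a): a\text{ is a head of }X\}.
\]
They are prefix-free too. As in a van Emde Boas tree, an insertion into $X$ changes at most one non-empty derived set.

\begin{lemma}\label{lem:step}
Let $X\neq\emptyset$, let $L\notin X$ have first run $a^j$, and let $X\cup\{L\}$ be prefix-free.
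\begin{enumerate}
\item[(a)] If $a$ is not a head of $X$ and $k=0$, then $\lcp(L,X)=0$.
\item[(b)] If $a$ is not a head of $X$ and $k\ge1$, put $Y=X_\bot$, $L'=\body(a)$ and $\delta=0$.
\item[(c)] If $a$ is a head of $X$, let $K$ be largest such that a member of $X$ begins with $a^K$. Put $m=\min(j,K)$, $Y=X_{a,m}$, $L'=L/m$ and $\delta=m|a|$.
\end{enumerate}
In cases (b) and (c) we have $Y\ne\emptyset$, $L'\notin Y$ and $\lcp(L,X)=\delta+\lcp(L',Y)$, and adding $L$ to $X$ adds $L'$ to $Y$. In all cases, every other derived set stays the same or changes from empty to a singleton.
\end{lemma}
\begin{proof}
In (a) and (b), all sets $X_{a,i}$ were empty, and the value of $\lcp(L,X)$ follows from~\eqref{eq:code}.

In (c), the heads do not change, and $L/i$ is added to $X_{a,i}$ for each $i\le j$. If $i<m$, then $L/i=a$ was already there, as $i<K$. If $i>m$, then $i>K$ and the set was empty. It remains to consider $Y$, which is non-empty because $m\le K$. If $j\le K$, then $L'\in Y$ would imply $L\in X$. If $j>K$, then $L'=a$, which is not in $Y$ by the maximality of $K$.

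By~\eqref{eq:code}, a member of $X$ that does not begin with $a^m$ shares fewer than $\delta$ letters with $L$. For a member $R$ that does, $R/m$ and $L'$ are distinct elements of the prefix-free set $Y\cup\{L'\}$. The first mismatch of $R$ and $L$ therefore falls within them, and $\lcp(L,R)=\delta+\lcp(L',R/m)$.
\end{proof}

\subsection{Locating a New String}

A \emph{bucket} $F$ of level $k$ represents a non-empty set $X$ as above. It stores:
\begin{itemize}
\item $F.\mathit{first}$, the member of $X$ with which the bucket was created;
\item $F.\mathit{long}[a]$ for each head $a$, a member of $X$ that begins with the most copies of $a$;
\item \emph{child} buckets for some non-empty derived sets, including all those with at least two members.
\end{itemize}
The last two items are kept in the dictionary. Each bucket has a \emph{context} string $P$, which is not stored. The child for $X_\bot$ has context $P$, and the child for $X_{a,m}$ has context $Pa^m$. A member $R$ is stored as a pair $(R,u)$, where $u\in\coll$ is a \emph{witness}: $u\$$ begins with $PR$.

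In Algorithm~\ref{alg:insert}, $\textsc{Child}(F,\kappa,(R,u))$ returns the child of $F$ with index $\kappa$. If that child is missing, it is first created as a bucket for $\{R\}$ with witness $u$. This takes constant time.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\Function{Insert}{$F,L,\ell$}
\State $a^j:=$ the first run of $L$
\If{$F.\mathit{long}[a]$ is undefined}
  \State $F.\mathit{long}[a]:=(L,w)$;\quad $(R,u):=F.\mathit{first}$;\quad $b:=$ the first symbol of $R$
  \State \textbf{if} $F$ has level $0$ \textbf{then return} $(\ell,a,b,u)$
  \State \Return $\textsc{Insert}\bigl(\textsc{Child}(F,\bot,(\body(b),u)),\ \body(a),\ \ell\bigr)$
\EndIf
\State $(R,u):=F.\mathit{long}[a]$;\quad $a^K:=$ the first run of $R$;\quad $m:=\min(j,K)$
\State \textbf{if} $j>K$ \textbf{then} $F.\mathit{long}[a]:=(L,w)$
\State \Return $\textsc{Insert}\bigl(\textsc{Child}(F,(a,m),(R/m,u)),\ L/m,\ \ell+m|a|\bigr)$
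\EndFunction
\end{algorithmic}
\caption{Insert $L$, with witness $w$, into a bucket $F$ whose context has length $\ell$.}\label{alg:insert}
\end{algorithm}

\begin{lemma}\label{lem:locate}
Given $\NF(w)$ for a new string $w$, we can update the buckets in small time and find $\ell^*=\lcp(w,\coll)$, an old string $u$ with $\lcp(w,u)=\ell^*$, and the letters of $w\$$ and $u\$$ at position $\ell^*+1$.
\end{lemma}
\begin{proof}
Imagine that we start with buckets $\Phi_B,\dots,\Phi_0$ with empty contexts. Bucket $\Phi_k$ has level $k$ and holds only the sequence $\$$, witnessed by the empty string. For $k\ge1$ its $\bot$-child is $\Phi_{k-1}$. All strings are shorter than $2^B$, so each $w\$$ is a single symbol of $E_B$. We insert it into $\Phi_B$ with $\ell=0$. Thus $\Phi_B$ represents all the strings of $\coll$ with their end markers.

The algorithm follows the cases of Lemma~\ref{lem:step}. If the child for $Y$ is missing, then $Y$ is a singleton, and its member is the sequence passed to \textsc{Child}. The other derived sets need no action. So the buckets remain correct, and each call, made on a bucket representing a set $X$, satisfies
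\[
\ell+\lcp(L,X)=\ell^*,
\]
where $L$ spells a fragment of $w\$$ starting at position $\ell+1$. In the last call $\ell=\ell^*$, the context is $w[..\ell^*]$, and it is followed by $a$ in $w\$$ and by $b$ in $u\$$. The output is therefore correct.

Let $h=\lfloor\log|w|\rfloor$. For $k>h$ we have $w\$\in E_k$, so the call on $\Phi_k$ merely writes $\Phi_k.\mathit{long}[w\$]$ and descends. That entry is never read, because $w$ is never inserted again. We skip these calls and begin with $\textsc{Insert}(\Phi_h,z_he_h,0)$. Beforehand we build $e_0,\dots,e_h$ and allocate those of $\Phi_0,\dots,\Phi_h$ that do not exist yet, in $O(h+\|\NF(w)\|)$ time.

Each call takes constant time. Since $\lcp(L,X)<|L|$, the sequence $L$ always covers position $\ell^*+1$. On entering level $k$, it is therefore either $z_ke_k$ or the body of the node of $w$ of level $k+1$ covering that position. A call that stays on level $k$ removes the first run of $L$, unless $j>K$. If $j>K$, the next call leaves the level, since $a$ is not a head of $X_{a,K}$. So there are at most $\cost(w,\ell^*+1)+O(h+1)$ calls. The number $\ell^*$ does not depend on the priorities, and Corollary~\ref{cor:cost} applies.
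\end{proof}

\subsection{Answering Queries}

From now on the end marker is regarded as part of each string. The \emph{owner} of a string $P$ is the oldest string of $\coll$ that begins with $P$. Let $d(u)$ be the length of the longest prefix that $u$ shares with an older string, and let $d(\$)=-1$. Then $u$ owns exactly those of its prefixes that are longer than $d(u)$.

Arrange $\coll$ in a tree with root $\$$, in which the parent of $u$ is the owner of $u[..d(u)]$. We maintain the tree by Theorem~\ref{thm:tree}. At each non-root $u$ we store its length, its depth, $d(u)$, and the letters of $u$ and of its parent at position $d(u)+1$. The parent owns a prefix of length $d(u)$, so $d$ strictly increases down the tree. Consequently,
\begin{equation}\label{eq:desc}
\text{every descendant of $u$ begins with }u[..d(u)+1].
\end{equation}

\begin{lemma}\label{lem:query}
For distinct $x,y\in\coll$, we can find $\lcp(x,y)$ and the two letters at the first mismatch in $O(1)$ worst-case time.
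\end{lemma}
\begin{proof}
Find the lowest common ancestor $z$ of $x$ and $y$. By level ancestor queries, find its children $x'$ and $y'$ towards $x$ and $y$, where they exist. By symmetry, assume that $x\ne z$ and that either $y=z$ or $d(x')\le d(y')$. Put $\delta=d(x')$.

By~\eqref{eq:desc}, $x$ begins with $x'[..\delta+1]$. If $y=z$ or $d(y')>\delta$, then $y$ begins with $z[..\delta+1]$. Otherwise $y$ begins with $y'[..\delta+1]$. In both cases the two prefixes extend $z[..\delta]$, and they differ because their owners differ. So $\lcp(x,y)=\delta$, and each of the two letters is stored at $x'$ or at $y'$.
\end{proof}

\begin{lemma}\label{lem:leaf}
Given the output of Lemma~\ref{lem:locate}, we can add $w$ to the tree in $O(\log t)$ time.
\end{lemma}
\begin{proof}
We have $d(w)=\ell^*$, and the parent $z$ of $w$ is the owner of $u[..\ell^*]$. A string $v$ with $d(v)\ge\ell^*$ shares its first $\ell^*$ letters with its parent. Hence $z$ is the lowest ancestor of $u$, possibly $u$ itself, with $d(z)<\ell^*$. We find it by binary search on the depth, which is $O(t)$. It remains to find $z[\ell^*+1]$. If $z=u$ or $\lcp(z,u)>\ell^*$, this is the known letter $u[\ell^*+1]$. Otherwise Lemma~\ref{lem:query} for $z$ and $u$ returns it.
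\end{proof}

\subsection{Conclusions}\label{sec:concl}

\begin{theorem}[first proved in~\cite{GKKLS}]\label{thm:main}
For every constant $c$, a collection of persistent strings can be maintained with worst-case time $O(n+\log t)$ for $\makeop$, $O(\log n+\log t)$ for $\concop$ and $\splitop$, and $O(1)$ for $\compop$ and $\lcpop$. Equal strings have equal handles, and all answers are correct. An update reports failure with probability $O(t^{-c})$, and queries do not fail.
\end{theorem}
\begin{proof}
An update applies Lemma~\ref{lem:updates}, and then Lemmas~\ref{lem:locate} and~\ref{lem:leaf} to each of the at most two new strings. Queries on equal handles are trivial. The others are answered by Lemma~\ref{lem:query}, which does not use the dictionary. An update reports failure in three situations.

First, it stops if it exceeds the stated time bound, taken with a large enough constant. By the definition of small with $r=c\log t$, this has probability $O(t^{-c})$. A concatenation at most doubles the maximum length, so $\log n=O(t)$. Thus an update makes $O(t)$ steps, and $O(t^2)$ priorities have been revealed so far.

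Second, we draw only the leading $\lceil c+4\rceil B$ bits of each priority, and we fail if they do not decide a comparison between distinct symbols. Until then, the algorithm behaves exactly as with real priorities. The probability that some two draws coincide is $O(t^42^{-(c+4)B})=O(t^{-c})$.

Third, one of the $O(t)$ dictionary operations of the update may fail. By Theorem~\ref{thm:dict} with exponent $c+1$, this also has probability $O(t^{-c})$.
\end{proof}

\section{The Lower Bound}\label{sec:lb}

Deleting letters from a periodic string shifts everything after them, so one such string can hold partial sums. We apply the information transfer argument of~\cite{PD} to this instance. The model is the cell-probe model with cells and addresses of $\Theta(\log n)$ bits.

\begin{theorem}[first proved in~\cite{GKKLS}]\label{thm:lb}
Consider a data structure for $\mathrm{poly}(n)$ strings of length $\mathrm{poly}(n)$ that supports $\makeop$ in polynomial time, $\concop$, $\splitop$, and an equality test $\eqop$ that errs with probability at most $n^{-3}$. Then one of the last three operations has expected amortized cost $\Omega(\log n)$. This holds even if the updates destroy their arguments and only one-letter strings are tested.
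\end{theorem}
\begin{proof}
Let $n\ge4$ be a power of two, let $M=n^2$, and let $\pi$ be the bit-reversal permutation of $\{0,\dots,n-1\}$. Create all one-letter strings over $\mathbb{Z}_n$, and a string $s$ of length $(2n+2)M$ with $s[p]=p\bmod n$.

A \emph{round} draws $\Delta\in\{1,\dots,n\}^n$ uniformly and has steps $\tau=0,\dots,n-1$. Step $\tau$ cuts out of $s$ the $\Delta_\tau$ letters after position $(2\pi(\tau)+1)M$. It then tests whether the letter at position $(2\pi(\tau)+2)M$ equals
\[
\sigma_\tau=\sum_{\tau'\le\tau,\ \pi(\tau')\le\pi(\tau)}\Delta_{\tau'}\bmod n .
\]
No letter moves by more than $M$ positions, so the tested letter was shifted by exactly the deletions in this sum, and the true answer is yes. A step takes $O(1)$ operations. After the last step, $O(n)$ operations put the pieces back. We show that the expected number $Q$ of probes in the steps of a round is $\Omega(n\log n)$. This suffices, since polynomially many rounds outweigh the set-up.

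Call $\Delta$ \emph{good} if the steps make at most $2Q$ probes and, at each step, the test against each of the $n$ letters would be answered correctly. This has probability at least $1/2-1/n\ge1/4$. Fix the coins and the earlier rounds so that at least a quarter of all $\Delta$ are good, and draw $\Delta$ uniformly among the good ones.

Let $I$ and $J$ be the first and second halves of a dyadic interval of $2m$ steps. Given the other coordinates of $\Delta$, the part $\Delta_I$ has entropy at least $m\log n-2$. In increasing order, the values of $\pi(I)$ and $\pi(J)$ alternate, starting with $\pi(I)$. So the other coordinates and the letters $\sigma_\tau$ for $\tau\in J$ determine $\Delta_I$.

Let $Q_I$ be the number of probes in $I\cup J$. Let $S_I$ be the set of cells that are read in $J$ at a moment when their last write was in $I$. We encode $\Delta_I$ by:
\begin{itemize}
\item the handle of $s$, and the addresses and contents of the cells in $S_I$, at the end of $I$;
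\item the index of the first colouring, in a shared sequence of independent random red--blue colourings of the addresses, that makes all cells written in $I$ red and all other cells probed in $J$ blue.
\end{itemize}
Each colouring qualifies with probability at least $2^{-Q_I}$. So the encoding has expected length $O(\mathbb{E}[(|S_I|+1)\log n+Q_I])$.

The decoder simulates everything before $I$, skips $I$, and simulates $J$. It knows the contents of a cell if it has itself written the cell in $J$, or the cell is in $S_I$, or the cell is blue. The true execution reads only such cells. At each test the decoder tries all $n$ letters from the same state, and it abandons any trial that reads another cell. The completed trials are faithful and $\Delta$ is good, so exactly $\sigma_\tau$ is accepted. The decoder continues from that trial and eventually recovers $\Delta_I$. Hence
\[
m\log n-2\le O\bigl(\mathbb{E}[(|S_I|+1)\log n+Q_I]\bigr).
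\]

Sum this over the $O(\sqrt n)$ dyadic intervals with $m\ge\sqrt n$. The left sides add up to $\Omega(n\log^2n)$. Each read contributes to at most one $S_I$, and each probe to at most $\log n$ of the $Q_I$. So the right sides add up to $O((Q+\sqrt n)\log n)$, and $Q=\Omega(n\log n)$.
\end{proof}

\end{document}
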